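\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\G}{\mathfrak G}
\newcommand{\F}{\mathrm F}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\maj}{maj}

\title{A Short Proof that the Projected Flags Complex\\ is a Coboundary Expander}
\author{Claude}
\date{Autonomous unpublished manuscript}

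\begin{document}
\maketitle

\begin{abstract}
Hopkins and Ray recently showed that the chains of subspaces of $\Fq^{2d}$ with dimensions near $d$ form a coboundary expander of sub-polynomial degree, over every group. Their proof combines shellability, the cones method, color restriction, and a local-to-global theorem. We give a short, self-contained proof by induction on the dimension of the ambient space. It works for every choice of three or more dimensions. The same method improves their bound on swap coboundary expansion from $\exp(-O(\sqrt r\log^2 r))$ to an absolute constant.
\end{abstract}

\tableofcontents

\section{Introduction}

Label the edges of a simplicial complex by group elements, and suppose the labels multiply to the identity around most triangles. The complex is a \emph{coboundary expander} if every such labeling is close to one of the form $g(u)g(v)^{-1}$. Sparse complexes with this property, and with its `swap' variant, underlie recent agreement tests and PCPs \cite{BM24,DD24a,BMVY25}. Hopkins and Ray \cite{HR26} found an example that takes one line to define.

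\begin{definition}[Projected Flags Complex]
For a prime power $q$ and $S\subseteq[n-1]$, the faces of $\G_q^{n,S}$ are the chains of subspaces of $\Fq^n$ whose dimensions lie in $S$. The top faces are weighted uniformly.
\end{definition}

They take $n=2d$ and $S=S_k=\{d-k,\dots,d+k\}$, so that for fixed $k$ and $q$ the degree is sub-polynomial in the number of vertices. Their proof of coboundary expansion is much less elementary than the definition. In this work we give a proof that uses only majority decoding and a second moment estimate.

\subsection{Our Results}

\paragraph{Local Spectral Expansion.}
For completeness we first reprove the spectral bound of \cite{HR26}. Neither the statement nor its proof is new.

\begin{restatable}[Spectral Expansion]{theorem}{spectralThm}\label{thm:spectral}
In $\G_q^{n,S}$, the graph of the link of a face of codimension $j\ge2$ has second eigenvalue at most $\frac{2}{(j-1)(\sqrt q-1)}$, and also at most $\frac1{\sqrt q}$.
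\end{restatable}

\paragraph{Coboundary Expansion.}
Our main contribution is a short proof of the following theorem. The case $n=2d$, $S=S_k$, $k\ge2$ is the main theorem of \cite{HR26}.

\begin{restatable}[Coboundary Expansion]{theorem}{mainThm}\label{thm:main}
Let $q\ge 2\cdot10^6$ be a prime power, $S\subseteq[n-1]$, and $X=\G_q^{n,S}$. For every group $\Gamma$ and every face $s$ of codimension at least $3$ (possibly empty), the link $X_s$ is a $1$-coboundary expander with
\[
h^1(X_s,\Gamma)\ge10^{-9}.
\]
\end{restatable}

The space $\Fq^{2d}$ has $\Theta(q^{d^2-i^2})$ subspaces of dimension $d+i$, and there are at most $q^{2d}$ ways to enlarge or shrink a subspace by one dimension. So we recover the sparse expanders of \cite{HR26}.

\begin{corollary}[Sub-polynomial Degree]
For $d>k\ge1$ and any prime power $q\ge2\cdot10^6$, the complex $\G_q^{2d,S_k}$ has $\Theta(q^{d^2})$ vertices, each in at most $q^{4kd}$ top faces. It is a $q^{-1/2}$-local spectral expander, and has $h^1\ge10^{-9}$ over every group.
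\end{corollary}

The heart of the proof is the case of three dimensions $a<b<c$. Fix an edge labeling and restrict it to the subspaces of a space $V$. Let $\eps(V)$ be its fraction of bad triangles and $\alpha(V)$ its distance from the coboundaries. We prove two inequalities:
\[
\alpha(V)\le 8\eps(V)+32\alpha(V)^2
\qquad\text{and}\qquad
\alpha(V)\le100\,\E_H[\alpha(H)],
\]
where $H$ is a random hyperplane of $V$. The first holds in every good local spectral expander. The second holds because any two hyperplanes share an expanding graph and any three share a vertex. Iterating the second inequality alone would lose a factor of $100$ per dimension. Once it is substituted into the first, however, the loss multiplies only a quadratic term, and does not accumulate. The induction starts at $\dim V=c$, where $V$ is itself a vertex adjacent to all the others.

\paragraph{Swap Coboundary Expansion.}
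The \emph{faces complex} $\F^rX$ has a vertex for each face of $X$ of size $r+1$. Its faces are the families of pairwise disjoint such faces whose union lies in $X$. Swap coboundary expansion of $X$ means coboundary expansion of $\F^rX$.

\begin{restatable}[Swap Coboundary Expansion]{theorem}{swapThm}\label{thm:swap}
There are absolute constants $C_1,h>0$ such that the following holds. Let $r\ge1$, let $S\subseteq[n-1]$ have size at least $7(r+1)^2$, and let $q\ge2^{C_1r}$ be a prime power. Then $h^1(\F^r\G_q^{n,S},\Gamma)\ge h$ for every group $\Gamma$.
\end{restatable}

The bound in \cite{HR26} is $\exp(-O(\sqrt r\log^2r))$, for $S=S_k$ with $k\ge r^5$ and $q\ge q_0(k,r)$. Theorem~\ref{thm:swap} covers these sets for every $r\ge2$. Its proof is confined to Section~\ref{sec:faces} and is not needed for Theorem~\ref{thm:main}. The agreement test and PCP of \cite{HR26} use the expansion theorems only through their statements, and we do not revisit them.

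\subsection{Further Related Works}

\paragraph{Comparison with \cite{HR26}.}
The only earlier proof we know of for the central projections is that of \cite{HR26}. It shows that the cohomology vanishes by shelling the subspace lattice and passing to rank selections and joins. It bounds the expansion of proper links by constructing explicit contractions of loops and analyzing cases according to the dimensions in $s$. It then relies on three results of Dikstein and Dinur: the non-abelian cones lemma \cite{DD24c}, and the color restriction and local-to-global theorems \cite{DD24b}. Of all this we keep only an easy form of color restriction, which we prove (Lemma~\ref{lem:spread}). Vanishing of cohomology needs no separate argument, since it is the case $\eps=0$ of the induction.

\paragraph{Other Bounds.}
For three dimensions $a<b<c$ and symmetric groups, Bafna, Lifshitz and Minzer \cite[Lemma 4.2]{BLM24} use cones to show $\alpha\le O(K^2)\eps+\mathrm{poly}(K)/q$, where $K=\lceil b/\min(b-a,c-b)\rceil$. In the central projections $K$ grows with $d$. Dikstein, Oppenheim and Valentiner-Branth \cite{DOV26} prove swap coboundary expansion $r^{-O(1)}$ for certain coset complexes, over symmetric groups of degree less than the characteristic. This is incomparable with Theorem~\ref{thm:swap}, as their complexes have bounded degree and need only $q\ge\mathrm{poly}(r)$.

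\paragraph{Origins of the Method.}
Each of our lemmas has precedents, and our contribution is the induction that combines them. Lemma~\ref{lem:small} is a version of the isoperimetric inequality for small locally minimal cochains of Kaufman, Kazhdan and Lubotzky \cite{KKL16}; see also \cite{EK16}, and \cite{KM21} for general groups. Gluing local solutions along a second complex that records their overlaps is due to Gotlib and Kaufman \cite{GK23}, and was made into a general tool in \cite{DD24c}. Reducing to a few colors comes from \cite{DD24b}. For faces complexes, both this reduction and the use of independence after conditioning appear in \cite{DD24c,BLM24}. Inductions on dimension that alternate lossy pasting with error reduction are familiar from low-degree testing \cite{RS97,JNVWY20}. Finally, Tessler and Tzalik \cite[Appendix A]{TT23} restrict to a random hyperplane to study a different chain complex built from subspaces.

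\section{Preliminaries}

\paragraph{General Notations.}
A \emph{flag} is a chain of subspaces, and the \emph{level} of a subspace is its dimension. Throughout, $W_0\subset W_1\subset\dots\subset W_n$ is a uniformly random complete flag $W$ of $\Fq^n$, and $W_A=\{W_i:i\in A\}$. For a flag $s$, ``given $s$'' means conditioned on $W$ containing $s$. Given $s$, the pieces of $W$ between consecutive members $P\subset Q$ of $s\cup\{0,\Fq^n\}$ are independent, and each is a uniform complete flag of $Q/P$.

\subsection{Graphs and Expansion}

We describe a weighted graph by its random oriented edge $(u,v)$, whose law is symmetric. For $\lambda\ge0$, the graph is a \emph{$\lambda$-expander} if its second eigenvalue is at most $\lambda$, that is, if $\Cov(\phi(u),\phi(v))\le\lambda\Var\phi(u)$ for all real functions $\phi$. For a vertex set $B$ of measure $\mu$ this gives
\begin{equation}\label{eq:mix}
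\P[u,v\in B]\le(1-\lambda)\mu^2+\lambda\mu.
\end{equation}
Now let $\phi$ be any labeling of the vertices, taking the value $\gamma$ with probability $p_\gamma$. Summing \eqref{eq:mix} over the sets $\phi^{-1}(\gamma)$ gives
\begin{equation}\label{eq:collide}
\P[\phi(u)\ne\phi(v)]\ge(1-\lambda)\Big(1-\sum_\gamma p_\gamma^2\Big).
\end{equation}
Write $\maj\phi$ for a most likely value. Since $\sum p_\gamma^2\le\max p_\gamma$, every $\frac12$-expander satisfies
\begin{equation}\label{eq:maj}
\P[\phi(v)\ne\maj\phi]\le2\,\P[\phi(u)\ne\phi(v)].
\end{equation}
If the graph is bipartite and $v$ is drawn from a specified side, \eqref{eq:maj} holds with $4$ in place of $2$.

The \emph{correlation} $\rho(x,y)$ of two random variables is the least $\rho\ge0$ such that $\Cov(\phi(x),\psi(y))\le\rho\sqrt{\Var\phi(x)\Var\psi(y)}$ for all real $\phi,\psi$. Equivalently, $\Var\E[\phi(x)\mid y]\le\rho^2\Var\phi(x)$ for all $\phi$.

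\subsection{Expansion on a Simplicial Complex}

Our complexes are pure and carry a distribution on top faces. To draw a random vertex, edge or triangle, draw a top face and then a uniform ordered tuple of distinct vertices in it. To draw a top face of the \emph{link} $X_s$, draw a top face of $X$ containing $s$ and delete $s$. The number of vertices that remain is the \emph{codimension} of $s$. We call $X$ a \emph{$\lambda$-local spectral expander} if the graph of $X_s$ is a $\lambda$-expander for every $s$ of codimension at least $2$, including $s=\emptyset$.

\paragraph{Coboundary Expansion.}
A \emph{cochain} is a map $f$ from oriented edges to a group $\Gamma$ with $f(v,u)=f(u,v)^{-1}$. We set $f(v,v)=1$. A triangle $uvw$ is \emph{good} if $f(u,v)f(v,w)=f(u,w)$, and \emph{bad} otherwise; the order of its vertices does not matter. An \emph{assignment} $g$ maps vertices to $\Gamma$, and \emph{satisfies} the edge $uv$ if $f(u,v)=g(u)g(v)^{-1}$. Multiplying $g$ on the right by a constant does not change the edges it satisfies. Put
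\[
\eps=\P[\text{a random triangle is bad}],\qquad
\alpha=\min_g\P[g\text{ violates a random edge}].
\]
The \emph{$1$-coboundary expansion} $h^1(X,\Gamma)$ is the supremum of those $h$ for which $h\alpha\le\eps$ for all cochains. If it is positive, then $\eps=0$ forces $\alpha=0$, so the first cohomology is trivial.

\begin{observation}\label{obs:apex}
For a vertex $x$, the assignment $g(w)=f(w,x)$ satisfies every edge at $x$, and every edge $yz$ for which $xyz$ is a good triangle.
\end{observation}

\section{Expansion of the Projected Flags Complex}

\subsection{Local Spectral Expansion Bound}

We need two standard facts, both also used in \cite{HR26}. Their short proofs are in Appendix~\ref{app}.

\begin{fact}[\cite{Del76}]\label{fact:grass}
Given any flag $s$, we have $\rho(W_i,W_j)\le q^{-|i-j|/2}$ for all $0\le i,j\le n$.
\end{fact}

\begin{fact}\label{fact:partite}
Let $x_1,\dots,x_m$ be random variables with disjoint ranges. The graph with random edge $(x_i,x_j)$, for uniform $i\ne j$, is a $\lambda$-expander with $\lambda=\max_i\frac1{m-1}\sum_{j\ne i}\rho(x_i,x_j)$.
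\end{fact}

\spectralThm*
\begin{proof}
Apply Fact~\ref{fact:partite} to the $j$ levels missing from the face. By Fact~\ref{fact:grass}, each correlation is at most $q^{-1/2}$, and each sum is at most $2\sum_{t\ge1}q^{-t/2}=2/(\sqrt q-1)$.
\end{proof}

\subsection{Coboundary Expansion}

\mainThm*

We prove the two inequalities from the introduction, combine them to handle three levels, and then pass to all levels and all links. Throughout, $q\ge2\cdot10^6$.

\subsubsection{Cochains Close to a Coboundary}

\begin{lemma}\label{lem:small}
On a $2$-dimensional $\frac1{18}$-local spectral expander, every cochain has $\alpha\le8\eps+32\alpha^2$.
\end{lemma}

\begin{proof}
Let $\lambda=\frac1{18}$ and let $vuw$ be a random triangle. Replacing $f(u,v)$ by $g(u)^{-1}f(u,v)g(v)$ changes neither $\alpha$ nor $\eps$, so we may assume $\P[f(v,u)\ne1]=\alpha$. Put $p(v)=\P[f(v,u)\ne1\mid v]$. Given $v$, the identity is a most likely value of $f(v,u)$, since otherwise changing $g$ at $v$ alone would violate fewer edges.

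Given $v$, the squared probabilities of the values of $f(v,u)$ therefore sum to at most $1-p(v)$. They also sum to at most $(1-p(v))^2+p(v)^2$, which is at most $1-\frac32p(v)$ for $v$ outside $B=\{v:p(v)>\frac14\}$. If $f(v,u)\ne f(v,w)$, then $f(u,w)\ne1$ or the triangle is bad. So \eqref{eq:collide}, applied in the link of $v$, gives
\[
\alpha+\eps\ \ge\ \P[f(v,u)\ne f(v,w)]\ \ge\ (1-\lambda)\Big(\alpha+\tfrac12\,\P[f(v,u)\ne1,\ v\notin B]\Big).
\]
The set $B$ has measure at most $4\alpha$, so by \eqref{eq:mix} the edges inside $B$ have measure at most $16\alpha^2+4\lambda\alpha$. Every other edge has an endpoint outside $B$, so the last probability is at least $\frac12(\alpha-16\alpha^2-4\lambda\alpha)$. Hence
\[
\alpha+\eps\ \ge\ (1-\lambda)\big(\tfrac54\alpha-4\alpha^2-\lambda\alpha\big)\ \ge\ \big(\tfrac54-\tfrac94\lambda\big)\alpha-4\alpha^2\ =\ \tfrac98\alpha-4\alpha^2.\qedhere
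\]
\end{proof}

\subsubsection{Three Levels}

Fix levels $1\le a<b<c<n$ and a cochain on $\G_q^{n,\{a,b,c\}}$. For a subspace $V$ with $\dim V\ge c$, consider the subcomplex of vertices contained in $V$, with uniform weights on its triangles. Let $\alpha(V)$ and $\eps(V)$ be the values of $\alpha$ and $\eps$ there.

\begin{lemma}\label{lem:glue}
If $\dim V>c$, then $\alpha(V)\le100\beta$, where $\beta$ is the mean of $\alpha(H)$ over the hyperplanes $H$ of $V$.
\end{lemma}

\begin{proof}
The group $\mathrm{GL}(V)$ is transitive on flags with given levels. It is also transitive on triples $(H,H',w)$, where $H\ne H'$ are hyperplanes and $w\subseteq H\cap H'$ has a given level. Each sampling procedure below is $\mathrm{GL}(V)$-invariant, so the flags and triples it produces are uniform given their levels.

Choose an optimal assignment $g_H$ on each hyperplane $H$. For $w\subseteq H\cap H'$ of level $a$ or $b$, put $\phi_{HH'}(w)=g_H(w)^{-1}g_{H'}(w)$.

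\emph{Two hyperplanes.} Let $H\ne H'$ be uniform. As $\dim(H\cap H')\ge c-1\ge b$, the subspaces of $H\cap H'$ of levels $a$ and $b$ form a bipartite $\frac12$-expander, by Facts~\ref{fact:grass} and~\ref{fact:partite}. Edges between these levels carry a third of the total weight, so each of $g_H,g_{H'}$ violates a random edge of this graph with probability at most $3\beta$. If both satisfy an edge, then $\phi_{HH'}$ takes the same value at its two ends. Let $\kappa(H,H')=\maj\phi_{HH'}$, breaking ties so that $\kappa(H',H)=\kappa(H,H')^{-1}$, and let $\kappa(H,H)=1$. By \eqref{eq:maj}, for uniform $w\subseteq H\cap H'$ of either level $a$ or $b$,
\begin{equation}\label{eq:two}
\P[\phi_{HH'}(w)\ne\kappa(H,H')]\le24\beta.
\end{equation}

\emph{Three hyperplanes.} Let $H,H',H_0$ be uniform distinct hyperplanes. Their intersection has dimension at least $c-2\ge a$, so we can draw a uniform $w$ of level $a$ inside it. Since $\phi_{HH'}(w)\phi_{H'H_0}(w)=\phi_{HH_0}(w)$, three uses of \eqref{eq:two} give
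\begin{equation}\label{eq:three}
\P[\kappa(H,H')\kappa(H',H_0)\ne\kappa(H,H_0)]\le72\beta.
\end{equation}
The event in \eqref{eq:three} cannot occur when $H_0\in\{H,H'\}$. So we can fix $H_0$ such that \eqref{eq:three} holds for uniform $H\ne H'$. Put $g'_H=g_H\cdot\kappa(H,H_0)$. Outside the events in \eqref{eq:two} and \eqref{eq:three},
\[
g'_{H'}(w)=g_H(w)\,\kappa(H,H')\,\kappa(H',H_0)=g'_H(w).
\]

\emph{Gluing.} For each vertex $w$, independently choose a uniform hyperplane $H(w)\supseteq w$, and set $g(w)=g'_{H(w)}(w)$. Take a random edge $w\subset w'$, and note that $w$ has level $a$ or $b$. If $g$ violates this edge, then either $g'_{H(w')}$ violates it, or $H(w)\ne H(w')$ and $g'_{H(w)}(w)\ne g'_{H(w')}(w)$. These events have probability at most $\beta$ and $96\beta$, respectively. So some choice of $g$ violates at most a $97\beta$ fraction of the edges.
\end{proof}

\begin{proposition}\label{prop:three}
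Let $M=32\cdot100^2$. Every cochain on $\G_q^{n,\{a,b,c\}}$ has $\alpha\le64M\eps$.
\end{proposition}

\begin{proof}
Since $\alpha\le1$, we may assume $16\eps\le\frac1{4M}$. We show by induction on $t=c,\dots,n$ that $\alpha_t:=\E[\alpha(W_t)]$ is at most $16\eps$; the case $t=n$ suffices. Note that $\E[\eps(W_t)]=\eps$ for all these $t$. Observation~\ref{obs:apex} with $x=W_c$ gives $\alpha_c\le\eps$.

For the step, let $\beta=\E[\alpha(W_t)\mid W_{t+1}]$. By Theorem~\ref{thm:spectral}, Lemma~\ref{lem:small} applies inside $W_{t+1}$. Together with Lemma~\ref{lem:glue} it gives
\[
\alpha(W_{t+1})\le8\eps(W_{t+1})+M\beta^2.
\]
Now $\E[\beta]=\alpha_t$, and $\Var\beta\le\frac1q\Var\alpha(W_t)\le\frac{\alpha_t}q$ by Fact~\ref{fact:grass}. Both $\alpha_t$ and $\frac1q$ are at most $\frac1{4M}$, so
\[
\alpha_{t+1}\ \le\ 8\eps+M\Big(\alpha_t+\frac1q\Big)\alpha_t\ \le\ 8\eps+\frac{\alpha_t}2\ \le\ 16\eps.\qedhere
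\]
\end{proof}

\subsubsection{All Levels and All Links}

It remains to extend a good assignment from two levels to the others. Let $(x_i)_{i\in I}$ be jointly distributed random vertices with disjoint ranges, and let $f$ be a cochain defined on all pairs that occur together. Write $\eps_{ijk}$ for the probability that $x_ix_jx_k$ is bad, which is zero if an index repeats. Write $\alpha_{ij}$ for the least probability with which an assignment violates $x_ix_j$.

\begin{lemma}\label{lem:spread}
Let $a\ne b$, and suppose $\rho(x_a,x_b)\le\frac12$ conditioned on any value of any one $x_i$. Then there is an assignment that, for all $i,j$, violates $x_ix_j$ with probability at most
\[
8\alpha_{ab}+4\eps_{iab}+4\eps_{jab}+\eps_{ija}.
\]
\end{lemma}

\begin{proof}
Let $g_0$ attain $\alpha_{ab}$. For a value $v$ of $x_i$, consider the bipartite graph of $(x_a,x_b)$ given $x_i=v$. Label its vertices by $\phi_v(w)=f(v,w)g_0(w)$, and set $g(v)=\maj\phi_v$. The labels of $x_a$ and $x_b$ agree if $g_0$ satisfies $x_ax_b$ and $vx_ax_b$ is good. So by \eqref{eq:maj}, $g(x_i)=f(x_i,x_a)g_0(x_a)$ except with probability $4(\alpha_{ab}+\eps_{iab})$. If this equation holds for both $i$ and $j$, and $x_ix_jx_a$ is good, then $g$ satisfies $x_ix_j$.
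\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a cochain on $X_s$. Let $I\subseteq S$ be the levels missing from $s$, and let $x_i=W_i$ given $s$. We claim that any three levels in $I$ can be named $a,b,c$, in some order, so that
\begin{equation}\label{eq:pair}
\alpha_{ab}\le64M\eps_{abc}.
\end{equation}
If no level of $s$ lies between two of them, they give a uniform flag in a quotient $Q/P$. Then Proposition~\ref{prop:three} applies, and we take the best of the three pairs. Otherwise one of the three vertices, say $x_c$, is independent of the pair $(x_a,x_b)$. Then Observation~\ref{obs:apex}, applied to the best value of $x_c$, gives $\alpha_{ab}\le\eps_{abc}$.

Thus a uniform ordered triple $(a,b,c)$ of distinct levels in $I$ satisfies \eqref{eq:pair} with probability at least $\frac13$. When it does, Lemma~\ref{lem:spread}, which applies by Fact~\ref{fact:grass}, gives
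\[
\alpha\le512M\eps_{abc}+\E_{i\ne j}\big[4\eps_{iab}+4\eps_{jab}+\eps_{ija}\big].
\]
The right side is nonnegative, and its mean over all $(a,b,c)$ is at most $(512M+9)\eps$. Hence $\alpha\le3(512M+9)\eps\le10^9\eps$.
\end{proof}

\section{The Faces Complexes}\label{sec:faces}

\swapThm*

Let $X=\G_q^{n,S}$, and take $C_1$ sufficiently large. A \emph{color} is a subset of $S$ of size $r+1$. A random triangle of $\F^rX$ is $(W_A,W_B,W_C)$ for uniform pairwise disjoint colors $A,B,C$. All implied constants in this section are absolute.

\subsection{Local Spectral Expansion}

We use the following known bound on colored swap walks \cite{DD19,GLL22}.

\begin{lemma}\label{lem:sets}
Given any flag, $\rho(W_A,W_B)^2\le|A||B|/q$ for all disjoint sets of levels $A,B$.
\end{lemma}

\begin{proof}
For random variables $x,x',y$ we have
\[
\Var\E[\phi(y)\mid x,x']=\Var\E[\phi(y)\mid x]+\E\Var\big(\E[\phi(y)\mid x,x']\bigm|x\big).
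\]
So $\rho((x,x'),y)^2$ is at most $\rho(x,y)^2$ plus the largest value of $\rho(x',y)^2$ conditioned on $x$. Now induct on $|A|+|B|$, starting from Fact~\ref{fact:grass}.
\end{proof}

\begin{lemma}\label{lem:facemaj}
If $s\in X$ has codimension at least $3(r+1)$, then \eqref{eq:maj} holds in the graph of $\F^r(X_s)$ with $16$ in place of $2$.
\end{lemma}

\begin{proof}
Work given $s$, with colors that avoid its levels. For disjoint colors let $e(A,B)=\P[\phi(W_A)\ne\phi(W_B)]$. By Lemma~\ref{lem:sets} and \eqref{eq:maj}, \emph{independent} vertices of colors $A$ and $B$ have different labels with probability at most $8e(A,B)$. Now take independent random vertices $v,v'$, and compare each to a freshly drawn vertex whose color is uniform among those disjoint from both of theirs. This gives $\P[\phi(v)\ne\phi(v')]\le16\,\E[e(A,B)]$. Finally, fix the best $v'$.
\end{proof}

\subsection{Coboundary Expansion}

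Call pairwise disjoint colors $A,B,C$ \emph{separated} if any two elements of $T=A\cup B\cup C$ differ by at least $4$. Fix such colors, and a cochain on the tripartite complex $Y$ with random triangle $(W_A,W_B,W_C)$. For a flag $s$ whose levels avoid $T$, let $Y|s$ be this complex given $s$, and let $\alpha(s),\eps(s)$ be the values of $\alpha,\eps$ on it. By Lemma~\ref{lem:sets} and Fact~\ref{fact:partite}, $Y|s$ is a $\frac1{18}$-local spectral expander.

If $s$ has a level in every gap of $T$, then $W_A,W_B,W_C$ are independent given $s$. We start there and forget the members of $s$ one at a time. The next lemma takes the place of Lemma~\ref{lem:glue}.

\begin{lemma}\label{lem:glue2}
There is an absolute constant $K\ge1$ such that the following holds. Let $L\subseteq[n-1]$ consist of three levels that avoid $T$ and the levels of $s$. Let $\beta$ be the mean of $\alpha(s\cup\{W_\ell\})$ given $s$, for uniform $\ell\in L$. Then $\alpha(s)\le K\beta$.
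\end{lemma}

\begin{proof}
Work given $s$. Let $N$ be the complex with random triangle $W_L$, which is a link in a projected flags complex. For each vertex $u$ of $N$, choose an optimal assignment $g_u$ on $Y|(s\cup\{u\})$. From a single flag $W$, draw a random triangle $uu'u''$ of $N$ and a random edge $ww'$ of $Y|s$.

The function $\phi_{uu'}=g_u^{-1}g_{u'}$ differs at $w$ and $w'$ with probability at most $2\beta$. Let $\kappa(u,u')$ be its majority on the expander $Y|(s\cup\{u,u'\})$, breaking ties so that $\kappa$ is a cochain on $N$. By \eqref{eq:maj}, $\phi_{uu'}(w)=\kappa(u,u')$ except with probability $4\beta$. Since $\phi_{uu'}\phi_{u'u''}=\phi_{uu''}$, the triangle $uu'u''$ is bad for $\kappa$ with probability at most $12\beta$.

By Theorem~\ref{thm:main}, there is $\psi$ with $\kappa(u,u')=\psi(u)\psi(u')^{-1}$ except with probability $O(\beta)$. Put $g'_u=g_u\cdot\psi(u)$, so that $g'_u(w)=g'_{u'}(w)$ except with probability $O(\beta)$. Given $w$, the pair $uu'$ is a random edge of a $\frac12$-expander. So by \eqref{eq:maj}, the value $g(w)=\maj_u g'_u(w)$ equals $g'_u(w)$ except with probability $O(\beta)$. Finally, $g$ satisfies $ww'$ whenever $g'_u$ satisfies it and agrees with $g$ at both ends.
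\end{proof}

\begin{proposition}\label{prop:separated}
If $A,B,C$ are separated, every cochain on $Y$ has $\alpha=O(\eps)$.
\end{proposition}

\begin{proof}
Let $\theta=1/(256K^2)$ and $m=|T|=3(r+1)$. We may assume $\eps\le\theta/34$. For $1\le j<m$, choose a set $L_j$ of three levels strictly between the $j$th and $(j+1)$st elements of $T$. For $0\le j<m$, let $p_j$ be the maximum of $\P[\alpha(W_D)>\theta]$ over the sets $D$ consisting of one level from each of $L_1,\dots,L_j$.

For each such $D$, the variable $\eps(W_D)$ has mean $\eps$ and, by Lemma~\ref{lem:sets}, variance at most $m^2/q$. So $\eps(W_D)\le\theta/17$ except with probability $\eta=(34m/\theta)^2/q$.

If $j=m-1$, then $W_A,W_B,W_C$ are independent given $W_D$. Observation~\ref{obs:apex} and Lemma~\ref{lem:spread} then give $\alpha(W_D)\le17\eps(W_D)$, so $p_{m-1}\le\eta$.

If $j<m-1$, draw $\ell\in L_{j+1}$ uniformly. By Markov's inequality, $\P[\alpha(W_{D\cup\{\ell\}})>\theta\mid W_D]\le\theta$ except with probability $p_{j+1}/\theta$. In that case Lemma~\ref{lem:glue2} gives $\alpha(W_D)\le2K\theta$. If also $\eps(W_D)\le\theta/17$, Lemma~\ref{lem:small} improves this to
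\[
\alpha(W_D)\le\tfrac8{17}\theta+32(2K\theta)^2\le\theta.
\]
Thus $p_j\le\eta+p_{j+1}/\theta$, and $p_0\le m\theta^{-m}\eta<1$ because $q\ge2^{C_1r}$. But $\alpha(W_\emptyset)=\alpha$ is not random, so $\alpha\le\theta\le\frac1{64}$. Lemma~\ref{lem:small} now gives $\alpha\le16\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:swap}]
Fix a cochain $f$ on $\F^rX$, with parameters $\alpha$ and $\eps$. We will apply Lemma~\ref{lem:spread} to the vertices $x_U=W_U$, indexed by all colors $U$. For this we must define $f$ on overlapping faces.

\emph{Extending the cochain.} Suppose the vertices $v,v'$ intersect and $v\cup v'$ is a flag. Let $f(v,v')$ be the majority of the labels $f(v,w)f(w,v')$ over the vertices $w$ of $\F^r(X_{v\cup v'})$, breaking ties so that $f$ remains a cochain.

Let $U_1,U_2,U_3$ be random colors whose joint law is invariant under permutations of $S$. We claim that
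\begin{equation}\label{eq:overlap}
\E[\eps_{U_1U_2U_3}]\le96\eps.
\end{equation}
Put $w=W_U$ for a uniform color $U$ disjoint from all three. It suffices to show, for each pair $v,v'$ among $W_{U_1},W_{U_2},W_{U_3}$, that $f(v,v')=f(v,w)f(w,v')$ except with probability $32\eps$. Condition on $|v\cap v'|$. By symmetry, $w$ is a random vertex of $\F^r(X_{v\cup v'})$. If $v,v'$ are disjoint, then $vwv'$ is a random triangle of $\F^rX$ and we are done. Otherwise, the labels at the ends of a random edge $ww'$ of $\F^r(X_{v\cup v'})$ agree unless $vww'$ or $v'ww'$ is bad. This has probability at most $2\eps$, so Lemma~\ref{lem:facemaj} proves the claim.

\emph{Choosing the colors.} Let $A,B,C$ be uniform pairwise disjoint colors, and $m=3(r+1)$. They are separated whenever at least three elements of $S$ lie between any two elements of their union. This has probability
\[
\binom{|S|-3(m-1)}{m}\Big/\binom{|S|}{m}\ \ge\ \Big(1-\frac{3m}{|S|-m}\Big)^m\ \ge\ \Big(1-\frac9{7r+4}\Big)^{3r+3}=\Omega(1).
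\]
By Proposition~\ref{prop:separated} and symmetry among the three pairs, $\alpha_{AB}=O(\eps_{ABC})$ with probability $\Omega(1)$. When this holds, Lemma~\ref{lem:spread}, which applies by Lemma~\ref{lem:sets}, gives
\[
\alpha\le O(\eps_{ABC})+\E_{U,U'}\big[4\eps_{UAB}+4\eps_{U'AB}+\eps_{UU'A}\big],
\]
where $U,U'$ are uniform disjoint colors. The right side is nonnegative, and by \eqref{eq:overlap} its mean over all $(A,B,C)$ is $O(\eps)$. Hence $\alpha=O(\eps)$.
\end{proof}

\appendix
\section{Omitted Proofs}\label{app}

\begin{proof}[Proof of Fact~\ref{fact:grass}]
Given $s$, the subspaces $W_i,W_j$ are either independent or part of a uniform flag in a quotient. So we may assume $s=\emptyset$. As $W_0,\dots,W_n$ is a Markov chain, correlations are submultiplicative along it. It therefore suffices to show that $\gamma_t:=1-\rho(W_t,W_{t+1})^2\ge1-\frac1q$. Clearly $\gamma_0=1$.

Let $N_t=\frac{q^t-1}{q-1}$. For $1\le t<n$, let $G$ be the walk on level $t$ that moves to a uniform subspace meeting the current one in dimension $t-1$. The walk that goes up to level $t+1$ and back has spectral gap $\gamma_t$. It stays put with probability $1/N_{t+1}$, and otherwise takes a step of $G$. The walk that goes down to level $t-1$ and back has gap $\gamma_{t-1}$. It is also a lazy version of $G$, so $G$ has gap at least $\gamma_{t-1}$. Hence
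\[
\gamma_t\ge\Big(1-\frac1{N_{t+1}}\Big)\gamma_{t-1}=\frac{qN_t}{N_{t+1}}\,\gamma_{t-1},
\]
which telescopes to $\gamma_t\ge q^t/N_{t+1}\ge1-\frac1q$.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:partite}]
Let $\phi$ have mean zero, and let $\mu_i$ and $\sigma_i^2$ be the mean and variance of $\phi(x_i)$. Then
\[
\E[\phi(x_i)\phi(x_j)]\le\mu_i\mu_j+\rho(x_i,x_j)\,\frac{\sigma_i^2+\sigma_j^2}2.
\]
Average over $i\ne j$. Since $\sum_{i\ne j}\mu_i\mu_j=-\sum_i\mu_i^2\le0$, the result is at most $\lambda\,\E_i[\sigma_i^2]\le\lambda\Var\phi$.
\end{proof}

\end{document}
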